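# Tangencies between two grounded families of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $m$ pairwise disjoint red curves and $n$ pairwise disjoint blue curves in a vertical strip, with the red curves attached to its left side and the blue curves to its right side. We prove that the maximum number of red–blue tangencies is $\Theta(m^{2/3}n^{2/3}+m+n)$. For $m=n$, Keszegh and Pálvölgyi derived this from a conjecture of Pach and Tardos on $0$-$1$ matrices; our proof is unconditional. It rests on an exact equivalence: the crossing, touching and disjoint pairs of such a family follow precisely the patterns that occur between points and pseudo-lines. The bound $O(n^{4/3})$ extends to all families that can be reached from a bounded number of faces. When only one color is grounded, the tangencies are incidences between points and pseudo-circles.

## 1 Introduction

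Suppose that we are given red and blue curves in the plane, and that curves of the same color are disjoint. How many red–blue pairs can be tangent?

The question goes back to Pinchasi and Ben-Dan (see [PST]). They obtained the bound $O(n^{3/2}\log n)$ for $n$ curves from work of Pinchasi and Radoičić [PR] and of Marcus and Tardos [MT]. Janzer, Janzer, Methuku and Tardos [JJMT] later removed the logarithm. From below, Pach, Suk and Treml [PST] constructed $\Omega(n\log n)$ tangencies, and Keszegh and Pálvölgyi [KP] raised this to $\Omega(n^{4/3})$.

The construction in [KP] is *doubly-grounded*: it lies in a vertical strip, the red curves reach the left side, and the blue curves reach the right side. The same paper shows that the tangency graph of such a family avoids certain ordered hexagons. A conjecture of Pach and Tardos [PT] would then give a matching upper bound, while the unconditional bound obtained there is $O(n^{3/2})$. We prove the matching bound without the conjecture, for all sizes of the two families.

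**Theorem 1.** *The maximum number of tangencies in a doubly-grounded family of $m$ red and $n$ blue curves is $\Theta(m^{2/3}n^{2/3}+m+n)$.*

The new point is to record what *every* red–blue pair does, and not only which pairs touch. Number the red curves $R_1,\dots,R_m$ and the blue curves $B_1,\dots,B_n$ from top to bottom along their sides of the strip. The *contact matrix* $M$ of the family is defined by

$$
M(i,j)=\begin{cases}-1&\text{if $R_i$ and $B_j$ are disjoint,}\\ \phantom{-}0&\text{if they are tangent,}\\ +1&\text{otherwise.}\end{cases}
$$

These matrices can be described completely.

**Theorem 2.** *For an $m\times n$ matrix $M$ with entries in $\{-1,0,+1\}$, the following are equivalent.*

1. *$M$ is the contact matrix of a doubly-grounded family.*
2. *There are no $i<i'$ and $j<j'$ with*
$$M(i,j)\le 0\le M(i',j)\qquad\text{and}\qquad M(i',j')\le 0\le M(i,j').$$
3. *There are pseudo-lines $\ell_1,\dots,\ell_m$, numbered from top to bottom at the far left, and points $p_1,\dots,p_n$ with increasing $x$-coordinates, such that $M(i,j)$ is $+1$, $0$ or $-1$ according as $\ell_i$ passes above, through or below $p_j$.*

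Thus the maximum in Theorem 1 is *equal* to the maximum number of incidences between $m$ pseudo-lines and $n$ points, for every $m$ and $n$.

The strip is not essential. Call a family *$h$-grounded* if its arrangement has at most $h$ faces such that every curve has a subarc on the boundary of one of them.

**Theorem 3.** *Let $n$ red and blue curves form an $h$-grounded family in which curves of the same color are disjoint. Then they determine $O(h^{2/3}n^{4/3})$ tangencies. For fixed $h$, this is best possible.*

The case $h=1$ covers curves that lie in a disc and are attached to its boundary in any order. For these curves, too, the bound in [KP] was conditional.

Finally, we drop all assumptions on the position of one of the two families.

**Theorem 4.** *Consider $m$ pairwise disjoint red curves and $n$ pairwise disjoint blue curves, such that some face of their arrangement has a subarc of every red curve on its boundary. Delete the blue curves with at most three tangencies. Then the tangency graph is the incidence graph of $m$ points and at most $n$ pseudo-circles. Consequently, the original family has*
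$$O(m^{2/3}n^{2/3}+m+n^{3/2})$$
*tangencies. If no two red curves have more than $s\ge1$ common tangent blue curves, then it has $O(s^{1/3}m^{2/3}n^{2/3}+sm+n)$ tangencies.*

By Theorem 1, the first bound is tight whenever $m\ge n^{5/4}$. Table 1 collects the results. We do not settle the problem for families with no grounding at all, and we do not prove the matrix conjecture itself.

| Family | Number of tangencies | Lower bound | Upper bound |
|---|---|---|---|
| doubly-grounded | $\Theta(m^{2/3}n^{2/3}+m+n)$ | [KP], Thm. 2 | Thm. 1 |
| $n$ curves grounded in $O(1)$ faces | $\Theta(n^{4/3})$ | [KP] | Thm. 3 |
| only red grounded, $m\ge n^{5/4}$ | $\Theta(m^{2/3}n^{2/3}+m)$ | Thm. 1 | Thm. 4 |

*Table 1: Tight bounds for two families of disjoint curves.*

Several ingredients have precedents.

- The obstruction in Lemma 5 is the classical one for grounded string representations; see Sinden [Si].
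- Keszegh and Pálvölgyi [KP2] represented ABA-free hypergraphs by pseudo-lines. Ackerman, Keszegh and Pálvölgyi [AKP] represented ABAB-free hypergraphs by pseudo-disks. Our sweep is a three-valued version of these representations, written as a sequence of permutations in the manner of Goodman and Pollack [GP].
- Pach and Tardos [PT] also relate forbidden matrix patterns to the Szemerédi–Trotter bound.
- The detours in Section 3 are the ones used for straight lines in [KP].

### 1.1 Technical definitions

A *curve* is a simple arc in the plane. Any two curves have finitely many common points, and no point lies on three curves. The union of a family is therefore a finite plane graph, and we may take the curves to be polygonal.

Two curves are *tangent* if they have exactly one common point, which is interior to both, and they do not cross there. A tangency can be removed by changing the curves in an arbitrarily small neighborhood of this point. No other curve is affected. We call this *pulling the curves apart*.

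For a grounded curve we fix a point where it meets the relevant boundary, called its *root*. We assume that a root lies on no other curve. In the upper bounds we also allow a curve with an extra arc attached to it, so that it becomes a tree. Those proofs use only that the objects are connected and that tangent ones can be pulled apart.

*Pseudo-lines* are graphs of continuous functions on $\mathbb R$ such that any two have at most one common point, at which they cross. *Pseudo-circles* are simple closed curves such that any two have at most two common points.

We use two known incidence bounds.

**Theorem A** (Székely [Sz]). *Take $p$ points and $q$ simple curves. Suppose that any two curves have at most $k$ common points, and that at most $s$ curves pass through any two of the points, where $k,s\ge1$. Then the number of incidences is $O((ks)^{1/3}p^{2/3}q^{2/3}+sp+q)$.*

**Theorem B** ([JJMT], improving [MT]). *Any $q$ pseudo-circles can be cut into $O(q^{3/2})$ arcs such that two arcs meet at most once. Consequently, they have $O(p^{2/3}q^{2/3}+p+q^{3/2})$ incidences with any $p$ points.*

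Our only topological tool is the following consequence of the Jordan curve theorem.

$(\ast)$ *If $a,b,c,d$ appear in this order on the boundary of a disc, then inside the disc every path from $a$ to $c$ meets every path from $b$ to $d$.*

## 2 Upper bound for the doubly-grounded case

**Lemma 5.** *The contact matrix of a doubly-grounded family satisfies condition 2 of Theorem 2.*

*Proof.* Suppose that $i<i'$ and $j<j'$ violate the condition. Since $M(i,j')\ge0$ and $M(i',j)\ge0$, the sets
$$U=R_i\cup B_{j'}\qquad\text{and}\qquad V=R_{i'}\cup B_j$$
are connected.

Since $M(i,j)\le0$, the curves $R_i$ and $B_j$ are disjoint or tangent. If they are tangent, pull them apart. Do the same with $R_{i'}$ and $B_{j'}$. The sets $U$ and $V$ stay connected. They are now disjoint, because curves of the same color do not meet.

But $U$ joins the higher red root to the lower blue root, and $V$ joins the lower red root to the higher blue root. This contradicts $(\ast)$. $\square$

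We next turn a matrix into a drawing. Let $M$ be any matrix with entries in $\{-1,0,+1\}$, and fix an initial top-to-bottom order of its rows. The *sweep* of $M$ processes the columns from left to right. Step $j$ consists of two parts.

**(a)** Sort the rows by their entries in column $j$. The rows with entry $+1$ come first, then those with $0$, then those with $-1$. Rows with equal entries keep their relative order.

**(b)** Reverse the block of rows whose entry in column $j$ is $0$.

Draw each row as an $x$-monotone wire. In part (a), join the old position of each wire to its new position by a segment. In part (b), lead all wires of the zero block through one point $p_j$, at which they cross. The other wires run horizontally during part (b). If the zero block is empty, put $p_j$ below the wires with entry $+1$ and above the others. Extend all wires horizontally at both ends.

Two wires meet exactly when their rows exchange places, and then they cross. Moreover, wire $i$ passes above, through or below $p_j$ according as $M(i,j)$ is $+1$, $0$ or $-1$.

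**Claim 6.** *Two rows exchange places at most once in each step. If row $u$ moves above row $v$ in step $j$, then $M(v,j)\le0\le M(u,j)$.*

*Proof.* An exchange in part (a) requires $M(u,j)>M(v,j)$. Then $(M(u,j),M(v,j))$ is one of $(1,0)$, $(1,-1)$ and $(0,-1)$. An exchange in part (b) requires both entries to be $0$. The two cases exclude each other, and the inequality holds in both. $\square$

**Lemma 7.** *Suppose that $M$ satisfies condition 2 of Theorem 2, and start the sweep with the order $1,\dots,m$. Then any two rows exchange places at most once. In particular, $M$ satisfies condition 3.*

*Proof.* Let $i<i'$. In their first exchange, say in step $j$, row $i'$ moves above row $i$. By Claim 6,
$$M(i,j)\le0\le M(i',j).$$
A second exchange would occur in a step $j'>j$ and would move row $i$ above row $i'$. It would give
$$M(i',j')\le0\le M(i,j'),$$
contrary to condition 2. Hence the wires are pseudo-lines, and together with the points $p_j$ they realize $M$. $\square$

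*Proof of the upper bound in Theorem 1.* By Lemmas 5 and 7, the tangencies correspond to the incidences between $m$ pseudo-lines and $n$ points. Theorem A with $k=s=1$ bounds their number by $O(m^{2/3}n^{2/3}+m+n)$. $\square$

## 3 Lower bound for the doubly-grounded case

*Proof of Theorem 2.* Lemma 5 shows that 1 implies 2, and Lemma 7 shows that 2 implies 3.

Assume 3, and let $i<i'$ and $j<j'$. If $M(i,j)\le0\le M(i',j)$, then $\ell_i$ and $\ell_{i'}$ cross at or before the $x$-coordinate of $p_j$. So $\ell_{i'}$ is strictly above $\ell_i$ at the $x$-coordinate of $p_{j'}$. This rules out $M(i',j')\le0\le M(i,j')$, and 2 follows.

It remains to show that 2 implies 1. Run the sweep of $M$ from the order $1,\dots,m$. We build the curves by undoing its steps, from step $n$ down to step $1$.

The drawing lies in a box. Each red curve has one endpoint on the left side of the box, and each blue curve has one endpoint on the top side. Whenever we need more room, we move the left side further to the left and prolong the red curves horizontally. We maintain the following invariant.

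*Just before step $j$ is undone, the red roots are in the order that the sweep has after step $j$. The blue curves $B_{j+1},\dots,B_n$ have been drawn, and their contacts with the red curves are those prescribed by $M$.*

Initially the red curves are horizontal segments, placed in the final order of the sweep.

**Detours.** Suppose that the root of $R_u$ is directly above the root of $R_v$. Move the left side to the left, and prolong all red curves except $R_u$ to it. Continue $R_u$ from its old root as follows. It approaches the new horizontal part of $R_v$ from above. It then follows $R_v$ closely to its free end, turns around that end, and returns along the other side of $R_v$ to the left side of the box.

This *detour of $R_u$ around $R_v$* exchanges the two roots. If it stays close enough to $R_v$, the red curves remain simple and pairwise disjoint. Moreover, the new part of $R_u$ meets only blue curves that meet $R_v$.

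We use such a detour only to undo an exchange in which row $u$ moved above row $v$ during step $j$. By Lemma 7 this is their only exchange, so $v<u$. Claim 6 gives $M(v,j)\le0\le M(u,j)$. Condition 2 therefore implies
$$
M(v,j')\ge0\quad\Longrightarrow\quad M(u,j')=+1\qquad\text{for every }j'>j. \tag{1}
$$
Thus, among $B_{j+1},\dots,B_n$, the detour meets only curves that $R_u$ already crosses. These columns of the contact matrix do not change. We only have to watch the contacts with $B_j$.

**Undoing part (b).** Make some room on the left. Start $B_j$ on the top side and draw it downwards. It crosses exactly the red curves with entry $+1$ in column $j$, which are currently the topmost ones. Stop it directly above the zero block. From there its free end runs to the left, staying directly above that block.

Let $B_j$ touch the top curve of the zero block. Then move this red curve to the bottom of the block by successive detours. Next let $B_j$ touch the new top curve, and move that curve down past all curves of the block that have not yet been touched. Continue until every curve of the block has been touched, and then end $B_j$.

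This reverses the block. Each of these detours goes around a curve that is still disjoint from $B_j$, so it creates no intersection with $B_j$. The contacts with $B_j$ are now exactly those prescribed by column $j$.

**Undoing part (a).** Restore the order that preceded step $j$ by exchanging adjacent roots, once for each pair that was exchanged in part (a). For the corresponding detour of $R_u$ around $R_v$ we have $M(u,j)>M(v,j)$. If $R_v$ meets $B_j$, then $M(v,j)\ge0$, and so $M(u,j)=+1$. Hence column $j$ does not change either, and the invariant is restored.

At the end, the red roots appear on the left side in the order $1,\dots,m$ from top to bottom. The blue roots appear on the top side in the order $1,\dots,n$ from left to right. Apply a homeomorphism of the box that keeps the red roots on the left side and carries the blue roots to the right side. The result is a doubly-grounded family with contact matrix $M$. $\square$

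*Proof of the lower bound in Theorem 1.* The classical grid constructions give $m$ lines and $n$ points with $\Omega(m^{2/3}n^{2/3}+m+n)$ incidences; see [PA]. After a generic rotation, no line is vertical and the points have distinct $x$-coordinates. Now apply Theorem 2. $\square$

## 4 Upper bound for curves grounded in few faces

We work on the sphere, so that the unbounded face needs no special treatment. Cut a small round hole in each of the chosen faces. Assign every curve to one of these faces that has a subarc of it on its boundary. Join the curve to the hole by an arc inside the face.

The added arcs can be chosen pairwise disjoint, and they create no intersections. Each curve thus becomes a tree with a root on the boundary of a hole.

If the red and the blue curves are rooted on two different holes, they lie in an annulus and may wind around it arbitrarily many times. This costs only a constant factor.

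**Lemma 8.** *Suppose that $m$ disjoint red trees are rooted on one boundary circle of an annulus, and $n$ disjoint blue trees on the other. Then they determine $O(m^{2/3}n^{2/3}+m+n)$ tangencies.*

*Proof.* The universal cover of the annulus is a vertical strip, and we may assume that the deck transformations are the vertical translations by integers. Every tree lifts to pairwise disjoint copies of itself. The red roots lift to the left side and the blue roots to the right side.

Fix a red tree $R$ that has a tangency, and let $U$ be the union of $R$ with all blue trees tangent to it. These blue trees are disjoint, and each meets $R$ in one point. So $U$ is a tree, and its lifts are pairwise disjoint.

We claim that the blue roots of a lift $\widetilde U$ lie in an interval of length less than $1$. Otherwise two of them have heights $y$ and $y'\ge y+1$. The translate $\widetilde U+1$ has a root at height $y+1$, and it also reaches the left side. If $y'=y+1$, it meets $\widetilde U$ at that root. If $y'>y+1$, then by $(\ast)$ it meets the path in $\widetilde U$ between the two roots. Both cases contradict the disjointness of the lifts.

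Choose the lift of $R$ for which the lowest blue root of $\widetilde U$ has height in $[0,1)$. Then all blue roots of $\widetilde U$ have heights in $[0,2)$. Do this for every red tree with a tangency, and keep the $2n$ blue lifts whose roots have heights in $[0,2)$.

We obtain a doubly-grounded family of at most $m$ red and $2n$ blue trees. Every original tangency appears in it. The upper bound of Theorem 1 finishes the proof. $\square$

The next lemma uses the halving argument of [KP].

**Lemma 9.** *Suppose that $N$ red and blue trees lie in a disc and are rooted on its boundary, and that trees of the same color are disjoint. Then they determine $O(N^{4/3})$ tangencies.*

*Proof.* Let $T(N)$ be the maximum. Split the boundary into two arcs that contain $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$ roots. The red trees rooted on one arc and the blue trees rooted on the other form a doubly-grounded family, up to a homeomorphism. Theorem 1 gives
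$$T(N)\le T(\lfloor N/2\rfloor)+T(\lceil N/2\rceil)+O(N^{4/3}).$$
Since $2\cdot2^{-4/3}<1$, it follows that $T(N)=O(N^{4/3})$. $\square$

*Proof of Theorem 3.* We may assume that $h\le n$. Let $m_a$ and $n_a$ be the numbers of red and blue curves assigned to hole $a$.

For $a\ne b$, apply Lemma 8 to the red curves of hole $a$ and the blue curves of hole $b$, with all other holes filled in. For $a=b$, apply Lemma 9. Up to a constant factor, the total number of tangencies is at most
$$
\Big(\sum_a m_a^{2/3}\Big)\Big(\sum_b n_b^{2/3}\Big)+hn+\sum_a(m_a+n_a)^{4/3}.
$$
By Hölder's inequality, the first term is at most $h^{2/3}n^{4/3}$. The other two terms satisfy the same bound, the second because $h\le n$.

A doubly-grounded family whose roots are endpoints, as in Section 3, is $1$-grounded with respect to the unbounded face. So Theorem 1 gives the matching lower bound for fixed $h$. $\square$

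## 5 Upper bound when only one family is grounded

*Proof of Theorem 4.* As in Section 4, we may assume that all curves lie in a disc and that the red curves are rooted on its boundary. Number the red curves in the order of their roots. Deleting the blue curves with at most three tangencies loses at most $3n$ tangencies.

This time, let the rows of the contact matrix $M$ be the remaining blue curves, and let its columns be the red curves. We first show that there are no distinct rows $u,v$ and columns $j_1<j_2<j_3<j_4$ with
$$
\begin{aligned}
&M(v,j)\le0\le M(u,j)&&\text{for }j=j_1,j_3,\\
&M(u,j)\le0\le M(v,j)&&\text{for }j=j_2,j_4.
\end{aligned}\tag{2}
$$
If (2) holds, then the sets
$$R_{j_1}\cup B_u\cup R_{j_3}\qquad\text{and}\qquad R_{j_2}\cup B_v\cup R_{j_4}$$
are connected, and they meet only in tangencies. Pulling these tangencies apart contradicts $(\ast)$.

This has two consequences. First, whatever the initial order, two rows exchange places at most three times during the sweep of $M$. Indeed, four exchanges would occur in four different steps and would alternate in direction. By Claim 6 they would produce (2).

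Second, no two rows are equal. Every row has at least four zeros, and four common zeros would produce (2).

It follows that the final order of the sweep does not depend on the initial order. To see this, take two rows and a column in which they differ. After that step, their relative order is determined by the two entries in that column. From then on, it evolves in a way that depends only on these two rows.

Let $\pi$ be this final order, and run the sweep with $\pi$ as the initial order. The sweep also ends with $\pi$, so every pair of rows exchanges places an even number of times. That number is therefore $0$ or $2$.

Omit the infinite horizontal ends of the wires. Join the two ends of each wire by an arc that passes above the whole drawing. Since the initial and final orders agree, these arcs can be chosen nested and pairwise disjoint. We obtain simple closed curves, any two of which have at most two common points. The curve of row $u$ contains $p_j$ exactly when $M(u,j)=0$.

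This is the required representation by points and pseudo-circles. The first bound now follows from Theorem B. The second follows from Theorem A with $k=2$, after opening each closed curve at a point other than $p_1,\dots,p_m$. $\square$

Our arguments depend on the nonzero entries of the contact matrix. An arbitrary $0$-$1$ matrix that avoids the hexagons of [PT] comes with no such entries, which is why the matrix conjecture does not follow. For curves, the main question left by our results is whether the bound $O(n^{4/3})$ holds without grounding. By Theorem 4, when one color is grounded it would suffice to prove that $n$ points and $n$ pseudo-circles have $O(n^{4/3})$ incidences.
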